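\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
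\newcommand{\Si}{\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Unistochastic matrices]
{Star-shapedness of the unistochastic set and multidimensional
numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the set of unistochastic $n\times n$-matrices is
star-shaped if and only if $n\le4$. Consequently, in dimension at
most four the multidimensional numerical range of any family of
commuting self-adjoint operators is star-shaped, whereas in every
higher finite dimension this fails for a family of five rank one
projections. Thus Tsing's theorem on the diagonals of a single
matrix does not extend to commuting families.
\end{abstract}

\maketitle

A matrix is called {\sl unistochastic} if its entries are the
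squared moduli of the entries of a unitary matrix. The set $\UC_n$
of unistochastic $n\times n$-matrices contains the permutation
matrices, so by Birkhoff's theorem \cite{B} its convex hull is the
polytope $\SC_n$ of doubly stochastic matrices. It is $\UC_n$,
however, which determines the diagonals of commuting self-adjoint
operators: the {\sl multidimensional numerical range} of such a
family, that is, the set of its diagonals with respect to
orthonormal systems, is a linear image of $\UC_n$.

For one self-adjoint operator the difference between $\UC_n$ and
$\SC_n$ is invisible, and the multidimensional numerical range is
convex. This is due to Horn \cite{Ho} for matrices and to Safarov
\cite{Sa} for arbitrary self-adjoint operators. The finer problem of
describing diagonals with respect to complete systems is treated by
Bownik and Jasper in \cite{BJ}. For two commuting self-adjoint
matrices, or equivalently for one normal matrix, convexity fails
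because $\UC_3$ is not convex (see \cite[Example 4.3]{Sa} and the
survey \cite{LW}). What survives is Tsing's theorem \cite{Ts}: the
set of diagonals of a matrix is star-shaped. The same conclusion
holds for all commuting families in $\C^n$ precisely when $\UC_n$ is
star-shaped.

The set $\UC_3$ was described by Au-Yeung and Poon \cite{AP} and is
known to be star-shaped. Matrices of order four were studied by
Auberson, Martin and Mennessier \cite{AMM} and by Bengtsson,
Ericsson, Ku\'s, Tadej and \.Zyczkowski \cite{BEKTZ}. The latter
authors found that the centre of $\SC_4$ lies on the boundary of
$\UC_4$. Rajchel-Mieldzio\'c, Korzekwa, Pucha{\l}a and \.Zyczkowski
\cite{RKPZ} proved that a natural superset of $\UC_n$, defined by
polygon inequalities for pairs of rows and pairs of columns, is
star-shaped for every $n$. As far as we know, the question whether
$\UC_n$ itself is star-shaped has been open for each $n\ge4$.

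The aim of this paper is to answer it for all $n$. We prove that
\begin{enumerate}
\item[{\bf(1)}]
$\UC_4$ is star-shaped with respect to the centre of $\SC_4$
(Theorem \ref{T:four}),
\item[{\bf(2)}]
if $n\ge5$ then $\UC_n$ is not star-shaped with respect to any point
(Theorem \ref{T:five}),
\item[{\bf(3)}]
the multidimensional numerical ranges of all commuting self-adjoint
families in $\C^n$ are star-shaped if and only if $n\le4$
(Corollary \ref{C:range}).
\end{enumerate}

Section 1 contains notation and known facts. In Section 2 we
associate two planar convex sets with a doubly stochastic
$4\times4$-matrix, and show that the matrix is unistochastic exactly
when their boundaries meet. As the matrix moves towards the centre
the two sets cannot separate. The main difficulty is to show that
neither of them can slip inside the other. This requires an analysis
of internal tangency for all three ways of splitting the rows into
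pairs. Section 3, which is independent of Section 2, gives
counterexamples arbitrarily close to the identity matrix. In Section
4 we translate the results into statements about numerical ranges.

\section{Unistochastic matrices}

\subsection{Notation and definitions}
If $U=\{u_{ij}\}$ is a unitary $n\times n$-matrix, let
$\pi(U):=\{|u_{ij}|^2\}$. The image $\UC_n$ of $\pi$ is compact and
invariant under permutations of rows and of columns. Let $\Jb_n$ be
the matrix with all entries equal to $1/n$. A point $p$ is a {\sl
centre} of a set $\Omega$ if $t\,q+(1-t)\,p\in\Omega$ for all
$q\in\Omega$ and $t\in[0,1]$. A set is {\sl star-shaped} if it has a
centre.

\begin{remark}\label{R:centre}
The centres of any set form a convex set. Averaging over
permutations of rows, we see that if $\UC_n$ is star-shaped then
$\Jb_n$ is one of its centres.
\end{remark}

The next lemma is a particular case of Tsing's theorem. We recall
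the argument.

\begin{lemma}\label{L:three}
If $n\le3$ then $\Jb_n$ is a centre of $\UC_n$.
\end{lemma}

\begin{proof}
For $n\le2$ we have $\UC_n=\SC_n$. Let $n=3$ and $A=\diag(0,1,i)$.
If $u_j$ is the $j$th row of $U$ then the $j$th row of $\pi(U)$
consists of the barycentric coordinates of $(Au_j,u_j)$. Apply the
Toeplitz--Hausdorff theorem to the compression of $A$ to the span of
two rows. It shows that $\UC_3$ is invariant under left
multiplication by convex combinations of $I$ and a transposition
$P$, in particular by $e^{s(P-I)}$, $s\ge0$. The three
transpositions add up to $3\Jb_3$. By the Lie product formula,
$\UC_3$ is invariant under
$e^{3s(\Jb_3-I)}=e^{-3s}I+(1-e^{-3s})\Jb_3$.
\end{proof}

\subsection{Semialgebraic sets}
We shall use the following standard facts (see \cite{BCR}, Chapters
2 and 9).
\begin{enumerate}
\item[({\bf s}$_1$)]
A subset of $\R^d$ defined by polynomial inequalities and
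quantifiers over real variables is semialgebraic. If it has empty
interior then its dimension is less than $d$.
\item[({\bf s}$_2$)]
A semialgebraic map does not increase dimension. If its image has
dimension at most $p$ and its fibres have dimension at most $q$,
then its domain has dimension at most $p+q$.
\item[({\bf s}$_3$)]
Given finitely many semialgebraic subsets of $\R^d$, one can split
$\R^d$ into finitely many smooth semialgebraic submanifolds so that
each of the given sets is a union of some of them.
\end{enumerate}

\section{Matrices of order four}

\subsection{Notation and definitions}
In this section $\ip\cdot\cdot$ is the Euclidean inner product. If
the indices $a,b,c$ occur together, they form a permutation of
$1,2,3$. Let
$$
\chi_1=(1,1,1),\ \ \chi_2=(1,-1,-1),\ \ \chi_3=(-1,1,-1),\ \
\chi_4=(-1,-1,1).
$$
Every real $4\times4$-matrix $\wb$ with unit row and column sums has
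the form
$$
w_{ij}\ =\ \tfrac14\,(1+\ip{\chi_i}{F\chi_j})
$$
with a unique real $3\times3$-matrix $F$. We identify $\wb$ with
$F\in\R^9$, so that $t\wb+(1-t)\Jb_4$ corresponds to $tF$. The
permutations of rows of $\wb$ correspond to the transformations
which permute the rows of $F$ and change the signs of an even number
of them. The same is true for columns.

Let $F_1,F_2,F_3\in\R^3$ be the rows of $F$ and
$$
f:=F_1,\qquad h:=F_2+F_3,\qquad h':=F_2-F_3.
$$
Then $4w_{1j}$ and $4w_{2j}$ are equal to $1+\ip{f\pm h}{\chi_j}$,
while $4w_{3j}$ and $4w_{4j}$ are equal to $1+\ip{-f\pm h'}{\chi_j}$.
If $\wb\in\SC_4$ then $|\ip f{\chi_j}|\le1$ for all $j$, that is,
\begin{equation}\label{e:oct}
|f_1|+|f_2|+|f_3|\ \le\ 1.
\end{equation}
Let $S$ be the symmetric matrix with zero diagonal and $S_{ab}=f_c$.
For $x$ in the plane $\Pi:=\{x\in\R^3:x_1+x_2+x_3=1\}$ put
\begin{align*}
G(x)&:=\diag x+ff^T+S, & M(x)&:=G(x)-hh^T,\\
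G'(x)&:=\diag x+ff^T-S, & M'(x)&:=G'(x)-h'h'^T,
\end{align*}
and define
$$
K:=\{x\in\Pi:M(x)\ge0\},\quad K_\circ:=\{x\in\Pi:M(x)>0\},\quad
\Ga:=K\setminus K_\circ.
$$
The sets $K'$, $K'_\circ$, $\Ga'$ are defined in the same way by
$M'$. We write $K(F)$ and so on when $F$ varies. The sets $K$ and
$K'$ are convex, and they are compact because $\tr M$ and $\tr M'$
are constant on $\Pi$. Interchanging the first two rows of $\wb$
with the last two interchanges the primed and unprimed objects. Note
that
\begin{equation}\label{e:links}
\ip{M(x)\chi_j}{\chi_j}\ =\ 16\,w_{1j}w_{2j},\qquad x\in\Pi.
\end{equation}

If $G_{33}>0$, denote by $\tilde G$ the Schur complement
$\{G_{ij}-G_{i3}G_{3j}/G_{33}\}_{i,j=1,2}$. We use the tilde in the
same sense for $G'$, $M$ and $M'$. Let
\begin{equation}\label{e:ab}
\al_\pm:=1-x_3\pm2f_3,\qquad\be_\pm:=G_{33}-(f_1\pm f_2)^2.
\end{equation}

\begin{lemma}\label{L:alg}
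We have $\det G=\det G'$ on $\Pi$. If $G_{33}>0$ then there is a
number $\gamma$ such that, for all $v\in\R^2$,
\begin{equation}\label{e:forms}
\begin{split}
4G_{33}\ip{\tilde Gv}v&=\al_+\be_+(v_1+v_2)^2
+\al_-\be_-(v_1-v_2)^2+2\gamma(v_1^2-v_2^2),\\
4G_{33}\ip{\tilde G'v}v&=\al_-\be_+(v_1+v_2)^2
+\al_+\be_-(v_1-v_2)^2+2\gamma(v_1^2-v_2^2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
G_{11}+G_{22}\pm2G_{12}=\al_\pm+(f_1\pm f_2)^2,\qquad
G_{13}\pm G_{23}=(f_1\pm f_2)(f_3\pm1)
$$
and $(f_3\pm1)^2=\al_\pm+G_{33}$. Therefore
$G_{33}(\tilde G_{11}+\tilde G_{22}\pm2\tilde G_{12})=\al_\pm\be_\pm$
and
$$
\gamma:=G_{33}(\tilde G_{11}-\tilde G_{22})
=G_{33}(G_{11}-G_{22})+(1-f_3^2)(f_1^2-f_2^2).
$$
This gives the first formula. The substitution $f\to-f$ turns $G$
into $G'$, interchanges $\al_+$ and $\al_-$, and preserves $G_{33}$,
$\be_\pm$ and $\gamma$. This gives the second formula. It follows
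that $4G_{33}\det G=\al_+\al_-\be_+\be_--\gamma^2=4G_{33}\det G'$.
So the polynomials $\det G$ and $\det G'$ coincide on an open subset
of $\Pi$, and hence on $\Pi$.
\end{proof}

\subsection{Two convex sets}
Orthogonality of two rows of length four means that four complex
numbers form a closed quadrilateral; this is also the starting point
of \cite{AMM}. In the next proof the matrix $M$ encodes this
quadrilateral. We also use the correspondence between rank two
projections and polygons in $\R^3$ (cf.\ \cite{HK}).

\begin{theorem}\label{T:crit}
A matrix $\wb\in\SC_4$ is unistochastic if and only if
$\Ga\cap\Ga'\ne\emptyset$. Moreover, if $\wb\in\SC_4$ and $x\in\Ga$
then $x_a\le1$ for all $a$.
\end{theorem}

\begin{proof}
Let $D_a$ be the diagonal $4\times4$-matrix whose $j$th entry is the
$a$th coordinate of $\chi_j$. Then $D_a^2=I$ and $D_aD_b=D_c$.

Let $u_1,u_2\in\C^4$ be orthonormal vectors with
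$|u_{ij}|^2=w_{ij}$. Put $\zeta_a:=(D_au_1,u_2)$. Since
$\sum_ju_{1j}\bar u_{2j}=0$, we have
\begin{equation}\label{e:zeta}
4\,u_{1j}\bar u_{2j}\ =\ \sum_a(\chi_j)_a\,\zeta_a.
\end{equation}
Thus the real symmetric matrix $\{\re\zeta_a\bar\zeta_b\}$ satisfies
(\ref{e:links}). These four equations determine the trace and the
off-diagonal entries, so this matrix is $M(x)$ for some $x\in\Pi$.
It is a Gram matrix of three vectors in $\R^2$, whence $x\in\Ga$.
Every $x\in\Ga$ arises in this way. Indeed, write $M(x)$ as a Gram
matrix of $\zeta_1,\zeta_2,\zeta_3\in\C$. By (\ref{e:links}), one
can choose $u_1,u_2$ with the required moduli so that (\ref{e:zeta})
holds, and then $u_1\perp u_2$.

The compression of $D_a$ to the span of $u_1,u_2$ has diagonal
entries $f_a\pm h_a$ and off-diagonal entries $\zeta_a,\bar\zeta_a$.
It is a contraction with determinant $-x_a$, so $x_a\le1$. If $P$ is
the orthogonal projection onto this span, we obtain the following
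identities for $3\times3$-matrices:
\begin{align*}
\{\tr PD_aPD_b\}&=2\,(\diag x+2ff^T+S),\\
\{\tr(I-P)D_a(I-P)D_b\}&=2\,(\diag x+2ff^T-S).
\end{align*}
In the same way, orthonormal pairs $u_3,u_4$ with the moduli
prescribed by the last two rows of $\wb$ yield all points
$x'\in\Ga'$, and the corresponding projection $P'$ satisfies
$$
\{\tr P'D_aP'D_b\}=2\,(\diag x'+2ff^T-S).
$$
If $u_1,\dots,u_4$ are the rows of a unitary matrix then $P'=I-P$,
and so $x=x'$.

Conversely, let $x=x'$. Since $\wb\in\SC_4$, the projections $P'$
and $I-P$ have the same diagonal. Together with the above identities
this implies that all their entries have the same moduli, because
$I,D_1,D_2,D_3$ span the diagonal matrices. Write $I-P$ and $P'$ as
Gram matrices of vectors $v_j\in\C^2$ and $v'_j\in\C^2$. The
traceless parts of the matrices $v_jv_j^*$ and those of the matrices
$v'_jv_j'^*$ are two systems in a three dimensional Euclidean space
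with the same inner products. Hence they are related by an
orthogonal transformation. Every such transformation is induced by a
unitary or antiunitary operator in $\C^2$. Therefore, after
multiplying the coordinates of $u_3$ and $u_4$ by suitable
unimodular numbers (the same for both vectors) and possibly
conjugating both vectors, we have $P'=I-P$. Then $u_1,\dots,u_4$ is
an orthonormal basis.
\end{proof}

\begin{corollary}\label{C:nested}
If $\wb\in\SC_4\setminus\UC_4$ and $K\cap K'\ne\emptyset$ then either
$K\subset K'_\circ$ or $K'\subset K_\circ$. The set $\UC_4$ has
nonempty interior in $\R^9$.
\end{corollary}

\begin{proof}
If $K_\circ\ne\emptyset$ then $\Ga$ is the boundary of $K$ in $\Pi$;
otherwise $\Ga=K$. In both cases $\Ga$ is connected and its convex
hull is $K$. A boundary point of $K\cap K'$ lies in $\Ga$ or in
$\Ga'$, say in $\Ga$. Since $\Ga\cap\Ga'=\emptyset$, the nonempty
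set $\Ga\cap K'=\Ga\cap K'_\circ$ is open and closed in $\Ga$. Hence
$\Ga\subset K'_\circ$ and $K\subset K'_\circ$.

Let $f=0$, $h=(\frac12,0,0)$ and $h'=(0,\frac12,0)$. Then $\wb$ has
positive entries, and the sets $K_\circ\cap K'_\circ$,
$K_\circ\setminus K'$ and $K'_\circ\setminus K$ are nonempty. These
properties persist for all nearby $F$, which are therefore
unistochastic.
\end{proof}

\begin{lemma}\label{L:scale}
If $F\in\SC_4$ then there is $z\in\Pi$ such that, for all
$t\in[0,1]$, the map $x\mapsto t^2x+(1-t^2)z$ takes $K(F)$ into
$K(tF)$ and $K'(F)$ into $K'(tF)$.
\end{lemma}

\begin{proof}
By (\ref{e:oct}), we can choose $z\in\Pi$ with $2z_a\ge|f_b|+|f_c|$.
The matrices $M$ and $M'$ corresponding to $tF$ take, at the point
$t^2x+(1-t^2)z$, the values
$$
t^2M(x)+(1-t)\big((1+t)\diag z+tS\big),\quad
t^2M'(x)+(1-t)\big((1+t)\diag z-tS\big).
$$
The second terms are diagonally dominant with non-negative diagonal,
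and hence are non-negative.
\end{proof}

\subsection{Exit points}

\begin{definition}\label{D:exit}
We call $F\in\UC_4$ an {\sl exit point} if $tF\notin\UC_4$ for all
$t<1$ sufficiently close to $1$. Let $\EC$ be the set of exit
points, and let $\EC_0$ be the set of $F\in\EC$ such that
$K(tF)\subset K'_\circ(tF)$ for some $t<1$ arbitrarily close to $1$.
\end{definition}

Both sets are semialgebraic. By Theorem \ref{T:crit}, Corollary
\ref{C:nested} and Lemma \ref{L:scale}, every exit point either
belongs to $\EC_0$ or does so after the two pairs of rows of $\wb$
are interchanged. Letting $t\to1$ in Lemma \ref{L:scale}, we also
get
\begin{equation}\label{e:incl}
K(F)\subset K'(F),\qquad\forall F\in\EC_0.
\end{equation}

On the open convex set where $G>0$ define
$$
y(x):=G(x)^{-1}h,\qquad g(x):=\ip{h}{y(x)},
$$
and define $y'$, $g'$ similarly. On this set $M\ge0$ if and only if
$g\le1$, the set $\Ga$ is given by $g=1$, and $\ker M=\R y$ on
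$\Ga$. We have $\partial g/\partial x_a=-y_a^2$. The second
derivative of $g$ in a direction $v$ is
\begin{equation}\label{e:hess}
2\,\ip{G^{-1}(\diag v)y}{(\diag v)y}\ \ge\ 0.
\end{equation}

\begin{lemma}\label{L:generic}
There is a semialgebraic set $\NC$ of dimension at most $7$ such
that every $F\in\EC_0\setminus\NC$ has the following properties.
\begin{enumerate}
\item[(a)] $G>0$ and $G'>0$ on $K$.
\item[(b)] The differential of $g|_\Pi$ does not vanish on $\Ga$,
and $\Ga$ is a smooth strictly convex closed curve.
\item[(c)] There are $x^0\in\Ga\cap\Ga'$, nonzero vectors
$k\in\ker M(x^0)$, $k'\in\ker M'(x^0)$ and a number $\ka\ne0$ such
that $k_1^2,k_2^2,k_3^2$ are distinct and
\begin{equation}\label{e:tangent}
k_a^2-k_a'^2\ =\ \ka,\qquad a=1,2,3.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates $(f,h,h')$ in $\R^9$. Let $Z\subset\R^6$ be
the set of pairs $(f,h)$ for which $\det G$ vanishes somewhere on
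$K$.

First we show that, for fixed $(f,h)$, the set of $h'$ such that
$(f,h,h')\in\EC_0$ has dimension at most $2$. If $(f,h)\in Z$, fix
$x\in K$ with $\det G(x)=0$. Then $G'(x)$ is singular by Lemma
\ref{L:alg}, and $G'(x)\ge h'h'^T$ by (\ref{e:incl}). So $h'$ is
orthogonal to $\ker G'(x)$. If $(f,h)\notin Z$ then Lemma
\ref{L:alg} and (\ref{e:incl}) give (a). Since $K$ meets $\Ga'$, we
have $\max_Kg'=1$. This maximum is homogeneous of degree two in
$h'$, so its level set has empty interior.

By ({\bf s}$_2$), we may therefore discard all $F$ for which $(f,h)$
lies in a given semialgebraic set of dimension at most $5$. If
$K(tF)\subset K'_\circ(tF)$ then $(tf,th)\notin Z$, by Lemma
\ref{L:alg}. So for $F\in\EC_0$ the pair $(f,h)$ is not an interior
point of $Z$. Discarding the non-interior points of $Z$, we obtain
(a).

Next discard the pairs $(f,h)$ for which an off-diagonal entry of
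$M$ or one of the numbers (\ref{e:links}) vanishes. Then, on $\Ga$,
the vector $y\in\ker M$ has at least two nonzero coordinates and is
not proportional to any $\chi_j$. Hence the $y_a^2$ are not all
equal, and (\ref{e:hess}) is positive for every $v\ne0$ parallel to
$\Pi$. This proves (b).

Let $x^0\in\Ga\cap\Ga'$. The function $g'$ attains its maximum over
$K$ at $x^0$. So at this point $y_a'^2=\lambda y_a^2+\mathrm{const}$
with $\lambda\ge0$. If $\lambda=0$ then $x^0$ minimises the convex
function $g'$, so that $g'\equiv1$ on $K$. This contradicts the
analogue of (\ref{e:hess}) for $g'$, since $K$ has interior points
and $y'\ne0$. Thus (\ref{e:tangent}) holds with $k=y(x^0)$ and
$k'=\lambda^{-1/2}y'(x^0)$.

For fixed $(f,h)$, the pair $(x^0,\ka)\in\Ga\times\R$ determines
$k'$, and hence $h'=\ip{G'k'}{k'}^{-1/2}G'k'$, up to finitely many
choices. The equality $k_a^2=k_b^2$ holds only at the two points of
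$\Ga$ where $x_c$ is extremal. So the vectors $h'$ for which this
equality occurs, or for which $\ka=0$, lie in a set of dimension at
most $1$. Discarding them, we obtain (c).
\end{proof}

Given $F\in\EC_0\setminus\NC$, fix $k,k'$ as in (c) and consider the
function
\begin{equation}\label{e:Psi}
\begin{split}
\Psi\ &:=\ \ip{M'k'}{k'}-\ip{Mk}k\\
&\phantom{:}=\ \ip hk^2-\ip{h'}{k'}^2-\ip fk^2+\ip f{k'}^2
-\ip{Sk}k-\ip{Sk'}{k'}-\ka
\end{split}
\end{equation}
of the variables $(f,h,h')\in\R^9$. By (\ref{e:tangent}), it does
not depend on $x\in\Pi$. Define the $3\times3$-matrix $T$ by
\begin{equation}\label{e:T}
T_{ra}\ :=\ F_{ra}\,\frac{\partial\Psi}{\partial F_{ra}}(F).
\end{equation}
Let $R_r$ be its row sums, $C_a$ its column sums, and $\Theta$ the
sum of all its entries. Thus $\Theta$ is the derivative of $\Psi(tF)$
at $t=1$.

\begin{lemma}\label{L:normal}
We have $d\Psi(F)\ne0$ and $\Theta\le0$. If $\HC\subset\EC_0$ is a
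smooth submanifold passing through $F$ then $d\Psi(F)$ vanishes on
its tangent space.
\end{lemma}

\begin{proof}
The gradient of $\Psi$ with respect to $h$ is $2\ip hk\,k\ne0$. By
(b), there is a smooth map $\hat F\mapsto x(\hat F)\in\Ga(\hat F)$,
defined near $F$, such that $x(F)=x^0$. Let $\phi(\hat F)$ be the
value at $x(\hat F)$ of the function $g'$ corresponding to $\hat F$.
At the point $(F,x^0)$ we have $\ip hy=\ip{h'}{y'}=1$, so the total
differentials are
$$
dg=-\ip{(dM)y}y,\qquad dg'=-\ip{(dM')y'}{y'}.
$$
The first one vanishes along our map. Therefore $d\phi(F)$ is a
negative multiple of $d\Psi(F)$. It remains to note that $\phi(F)=1$,
that $\phi\le1$ on $\EC_0$ by (\ref{e:incl}), and that $\phi(tF)<1$
for some $t<1$ arbitrarily close to $1$.
\end{proof}

\subsection{Inequalities at a point of tangency}

\begin{proposition}\label{P:key}
Let $F\in\EC_0\setminus\NC$ and $\Theta<0$. Then
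\begin{enumerate}
\item[(i)] $R_1<0$;
\item[(ii)] if $R_2+R_3<0$ then $T_{1a}<0$ for all $a$;
\item[(iii)] some entry of $T$ is non-negative.
\end{enumerate}
\end{proposition}

\begin{proof}
Unless stated otherwise, everything is evaluated at $x=x^0$.
Differentiating (\ref{e:Psi}) and using the identities
$\ip hk\,h=Gk$ and $\ip{h'}{k'}\,h'=G'k'$, we get
\begin{gather}
T_{1a}=-2f_a\big(\ip fk\,k_a-\ip f{k'}\,k'_a+k_bk_c+k'_bk'_c\big),
\label{e:T1}\\
T_{2a}+T_{3a}=2k_a(Gk)_a-2k'_a(G'k')_a.\nonumber
\end{gather}
With $\si_a:=2f_a(k_bk_c+k'_bk'_c)$, this gives
$C_a=2\ka x_a+\si_b+\si_c-\si_a$. Hence
\begin{equation}\label{e:Theta}
\Theta_c:=\tfrac12(C_a+C_b)=\ka(1-x_c)+\si_c,\qquad
\Theta=\Theta_1+\Theta_2+\Theta_3.
\end{equation}

\medskip\noindent({\bf1}) {\it Choice of signs.} \
The inner normal of $\Ga$ is the projection of $(y_1^2,y_2^2,y_3^2)$
along $(1,1,1)$, and it takes every direction exactly once. So $\Ga$
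consists of three closed arcs $\Ga_1,\Ga_2,\Ga_3$, any two of which
have a common end point, such that $|y_a|$ is the largest of
$|y_1|,|y_2|,|y_3|$ on $\Ga_a$. The sign of $y_a$ is constant on
$\Ga_a$.

Changing the signs of two columns of $F$ changes the signs of the
corresponding coordinates of $y$, $k$, $k'$ and does not affect $\Ga$
or $T$. Doing so, and replacing $y$ with $-y$ if necessary, we can
assume that $y_a>0$ on $\Ga_a$ for each $a$. We take $k$ to be a
positive multiple of $y(x^0)$.

Now $y_a+y_b\ge0$ on $\Ga_a\cup\Ga_b$, with strict inequality at the
end points of $\Ga_c$. On $\Ga_c$ the equality $y_a^2=y_b^2$ holds at
only one point. Therefore
\begin{equation}\label{e:sign}
y_a+y_b>0\quad\text{at all points of $\Ga$ where $y_a^2\ne y_b^2$.}
\end{equation}

\medskip\noindent({\bf2}) {\it The chord $x_3=\mathrm{const}$.} \
Let $\hat k=(k_1,k_2)$, $\hat k'=(k'_1,k'_2)$ and
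$\delta:=k_1^2-k_2^2=k_1'^2-k_2'^2\ne0$. Since $\ker M=\R k$ and
$\hat k\ne0$, we have $M_{33}>0$ and
$$
\tilde M=\mu\begin{pmatrix}k_2^2&-k_1k_2\\-k_1k_2&k_1^2\end{pmatrix},
\qquad\mu>0.
$$
A direct calculation gives
$\tilde G=\tilde M+(G_{33}/M_{33})\,\tilde h\tilde h^T$, where
$\tilde h_i=h_i-h_3G_{i3}/G_{33}$. Consequently
$\det\tilde G=\mu\ip{\tilde G\hat k}{\hat k}$. The same holds for the
primed objects, with a constant $\mu'>0$.

Let $x^*:=x^0+\mu\delta\,(1,-1,0)$. Passing from $x^0$ to $x^*$
interchanges the diagonal entries of $\tilde M$. Thus $x^*\in\Ga$,
and the first two coordinates of $y(x^*)$ form a multiple $\hat y^*$
of $(k_2,k_1)$. By (\ref{e:sign}), it is a positive multiple. We draw
two conclusions.

First, $x^*\in K'$, so that
$0\le\det\tilde M'(x^*)=\mu\delta^2(\mu'-\mu)$. As
$\det\tilde G=\det\tilde G'>0$, this means that
\begin{equation}\label{e:D}
\ip{\tilde G\hat k}{\hat k}\ \ge\ \ip{\tilde G'\hat k'}{\hat k'}.
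\end{equation}
Second, eliminating $y_3$ from the equation $Gy=\pm h$ gives
$\tilde G\,(y_1,y_2)^T=\pm\tilde h$, and the right hand side is the
same at $x^0$ and $x^*$. Hence $\tilde G(x^0)\hat k$ is a positive
multiple of $\tilde G(x^*)\hat y^*$. Since $\tilde G(x^*)>0$, we get
\begin{equation}\label{e:C}
\ip{\tilde G\hat k}{(k_2,k_1)}\ >\ 0.
\end{equation}

The numbers $\al_\pm,\be_\pm$ defined in (\ref{e:ab}) are positive.
Indeed, by (\ref{e:forms}) they are nonzero and of the same sign, and
$\al_++\al_-=2(1-x_3)\ge0$ by Theorem \ref{T:crit}. Put
$\xi_\pm:=k_1\pm k_2$ and $\xi'_\pm:=k'_1\pm k'_2$. As
$\xi_+\xi_-=\xi'_+\xi'_-\ne0$, there is $\rho_3\ne0$ such that
$$
\xi'_-=\rho_3\,\xi_+,\qquad\xi_-=\rho_3\,\xi'_+.
$$
By (\ref{e:forms}), the inequalities (\ref{e:D}) and (\ref{e:C}) take
the form
$$
(\al_+\xi_+^2-\al_-\xi_+'^2)(\be_+-\be_-\rho_3^2)\ge0,\qquad
\al_+\xi_+^2\cdot\be_+>\al_-\xi_+'^2\cdot\be_-\rho_3^2.
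$$
Together they imply that
\begin{equation}\label{e:main}
\al_+\xi_+^2\ \ge\ \al_-\xi_+'^2,\qquad\be_+\ \ge\ \be_-\rho_3^2.
\end{equation}
From (\ref{e:tangent}) and (\ref{e:Theta}) we also have
$$
4\ka=(1-\rho_3^2)(\xi_+^2-\xi_+'^2),\qquad
4\Theta_3=(1-\rho_3^2)(\al_+\xi_+^2-\al_-\xi_+'^2).
$$
Note that $\al_+-\al_-=4f_3$ and $\be_+-\be_-=-4f_1f_2$. The same
argument applies to the other two coordinates and defines $\rho_1$
and $\rho_2$. Thus, for each $c$,
\begin{equation}\label{e:rules}
\begin{gathered}
\rho_c^2<1\ \Rightarrow\ \Theta_c\ge0,\qquad
\rho_c^2>1\ \Rightarrow\ f_af_b<0,\\
\ka(1-\rho_c^2)<0\ \Rightarrow\ f_c>0.
\end{gathered}
\end{equation}

\medskip\noindent({\bf3}) {\it Parametrisation.} \
Multiplying $k$ and $k'$ by a positive number, we can assume that
$\ka=\pm1$. Let $(l,l')=(k,k')$ if $\ka=1$ and $(l,l')=(k',k)$ if
$\ka=-1$. Then
$$
l_a=\ve_a\cosh\theta_a,\qquad l'_a=\ve_a\sinh\theta_a,
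$$
where $\ve_a=\pm1$ and $\theta_a\in\R$. In both cases
\begin{equation}\label{e:rho}
\rho_c^2=\tanh^2\frac{\theta_a-\theta_b}2\ \ \text{if}\
\ve_a=\ve_b,\qquad
\rho_c^2=\coth^2\frac{\theta_a-\theta_b}2\ \ \text{if}\
\ve_a\ne\ve_b.
\end{equation}
If all $\ve_a$ were equal, (\ref{e:rules}) would give $\Theta\ge0$.
So, after renumbering the coordinates, $\ve_1=-\ve_2=-\ve_3$. We can
assume that $\ve=(-1,1,1)$: for $\ka=1$ this follows from
$k_2+k_3>0$, and for $\ka=-1$ we are free to change the sign of $k'$.
Now $\rho_1^2<1$ and $\rho_2^2,\rho_3^2>1$. By (\ref{e:rules}),
\begin{equation}\label{e:signs}
\Theta_1\ge0,\qquad\ka f_1<0,\qquad\ka f_2>0,\qquad\ka f_3>0.
\end{equation}
The first inequality proves (iii).

\medskip\noindent({\bf4}) {\it The case $\ka=1$ is impossible.} \
Suppose that $\ka=1$. Put $q_c:=G_{cc}-f_a^2-f_b^2$. The positivity
of $\be_\pm$ means that $q_c=2|f_af_b|\cosh d_c$ with $d_c>0$. In
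view of (\ref{e:rho}) and (\ref{e:signs}), the second inequality in
(\ref{e:main}) and its two analogues read
\begin{equation}\label{e:d}
d_3\le|\theta_1-\theta_2|,\qquad d_2\le|\theta_1-\theta_3|,\qquad
d_1\ge|\theta_2-\theta_3|.
\end{equation}

The matrix $W:=\adj G'-\adj G$ has entries $W_{cc}=4f_1f_2f_3$ and
$W_{ab}=2f_cq_c$. Since $\det G=\det G'$, we have
$W=2\det G\cdot G'^{-1}SG^{-1}$, whence $\det W=16f_1f_2f_3\det G$.
Therefore the determinant of $W/(4f_1f_2f_3)$ is positive, that is,
$$
1+2\cosh d_1\cosh d_2\cosh d_3-\sum_c\cosh^2d_c\ >\ 0.
$$
This is equivalent to
$|\cosh d_1-\cosh d_2\cosh d_3|<\sinh d_2\sinh d_3$, and so
$d_1<d_2+d_3$. By (\ref{e:d}), $\theta_1$ does not lie between
$\theta_2$ and $\theta_3$. On the other hand, $k_1+k_2>0$ and
$k_1+k_3>0$, so $|\theta_1|$ is smaller than $|\theta_2|$ and
$|\theta_3|$. Hence $\theta_2$ and $\theta_3$ have the same sign, and
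$d_2,d_3<|\theta_2+\theta_3|$. Using (\ref{e:oct}), we obtain
\begin{align*}
1-x_1&=2f_1^2+q_2+q_3
=2|f_1|\,\big(|f_1|+|f_3|\cosh d_2+|f_2|\cosh d_3\big)\\
&<2|f_1|\cosh(\theta_2+\theta_3)=-\si_1.
\end{align*}
Thus $\Theta_1<0$, contrary to (\ref{e:signs}).

\medskip\noindent({\bf5}) {\it The case $\ka=-1$.} \
Here $\ve_af_a=-|f_a|$ and $\ve_b\ve_cf_a=|f_a|$ for all $a$. Put
$$
\eta_a:=\theta_b+\theta_c,\qquad
p_\pm:=\sum_a|f_a|\,e^{\pm\eta_a}.
$$
Then (\ref{e:Theta}) and (\ref{e:T1}) become $\Theta=p_++p_--2$ and
\begin{equation}\label{e:T1new}
\begin{split}
T_{1a}&=2|f_a|\Big(\sum_{j=1}^3|f_j|\cosh(\eta_a-\eta_j)
-\cosh\eta_a\Big)\\
&=|f_a|\,\big(e^{-\eta_a}(p_+-1)+e^{\eta_a}(p_--1)\big).
\end{split}
\end{equation}
Since $0<p_++p_-<2$, we have
$$
R_1=2p_+p_--(p_++p_-)\le\tfrac12(p_++p_-)^2-(p_++p_-)<0,
$$
which is (i). Finally, $R_2+R_3=\Theta-R_1=-2(1-p_+)(1-p_-)$. If this
number is negative then $p_+<1$ and $p_-<1$, and (ii) follows from
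(\ref{e:T1new}).
\end{proof}

\begin{theorem}\label{T:four}
If $\wb\in\UC_4$ then $t\wb+(1-t)\Jb_4\in\UC_4$ for all $t\in[0,1]$.
\end{theorem}

\begin{proof}
Assume the contrary. As $\UC_4$ is closed, there is $t_0\in(0,1)$
such that the open set of unitary matrices $U$ with
$t_0\pi(U)+(1-t_0)\Jb_4\notin\UC_4$ is nonempty. By Corollary
\ref{C:nested} and Sard's theorem, the analytic map $\pi$ has rank
$9$ at some point, and hence on a dense subset of the connected group
$U(4)$. So there is a nonempty open set of matrices $F\in\UC_4$ with
$t_0F\notin\UC_4$. For each of them, the least $t>t_0$ such that
$tF\in\UC_4$ gives an exit point. Thus the cone spanned by $\EC$ has
nonempty interior. The set $\EC$ itself has empty interior by its
definition.

Apply ({\bf s}$_3$) to $\EC$ and to the images of $\EC_0$ and $\NC$
under all permutations of the rows of $\wb$. One of the resulting
submanifolds $\HC\subset\EC$ spans a cone with nonempty interior.
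Then $\dim\HC=8$, so $\HC$ does not meet the images of $\NC$. By
Sard's theorem, there is $F\in\HC$ at which the radial direction is
not tangent to $\HC$. Let $N=\{N_{ra}\}$ be a normal to $\HC$ at $F$,
oriented so that the numbers $t_{ra}:=F_{ra}N_{ra}$ have negative
sum.

Fix $r\in\{1,2,3\}$. By the observation following Definition
\ref{D:exit}, there is a permutation of the rows of $\wb$ which moves
the $r$th row of $F$ to the first place, possibly changing its sign,
and takes $F$ into $\EC_0$. By the choice of $\HC$, it takes the
whole of $\HC$ into $\EC_0\setminus\NC$. The changes of sign do not
affect the products $t_{ra}$. So, by Lemma \ref{L:normal}, the
corresponding matrix (\ref{e:T}) is a positive multiple of
$\{t_{ra}\}$ with the rows permuted, the $r$th row coming first.

Thus Proposition \ref{P:key} applies for each $r$. By (i), all three
row sums of $\{t_{ra}\}$ are negative. Then, by (ii), all its entries
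are negative. This contradicts (iii).
\end{proof}

\section{Matrices of order five and higher}

\subsection{Notation and definitions}
In this section $n\ge5$ is fixed, and rows and columns are numbered
from $0$. Let $\CC_n$ be the set of upper left $5\times5$-corners of
matrices from $\UC_n$, and let $E$ be the $5\times5$-matrix with all
entries equal to $1$. Clearly $\UC_5\subset\CC_n$. If
$Y=\{Y_{kl}\}_{k,l=0}^4$ is a skew-Hermitian matrix with zero
diagonal, put
$$
Y_{klm}:=\re(Y_{kl}Y_{lm}Y_{mk}),\qquad
I_{kl}(Y):=\sum_{m=0}^4Y_{klm}.
$$
The numbers $Y_{klm}$ are antisymmetric in $k,l,m$.

\subsection{Matrices close to the identity}
Mixing with $\Jb_n$ adds the same amount to $w_{kl}$ and $w_{lk}$.
Near the identity, the difference of these two entries is governed by
$I_{kl}$.

\begin{lemma}\label{L:limit}
Let $X$ be a real skew-symmetric $5\times5$-matrix and $s>0$. If
$E/n$ is a centre of $\CC_n$ then there is a skew-Hermitian matrix
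$Y$ with zero diagonal such that, for all $k\ne l$,
\begin{equation}\label{e:limit}
|Y_{kl}|^2=X_{kl}^2+s,\qquad
|I_{kl}(Y)-I_{kl}(X)|\le(n-5)\,s\,|Y_{kl}|.
\end{equation}
\end{lemma}

\begin{proof}
For small $\ve>0$ there is a unitary $n\times n$-matrix $V=\{v_{kl}\}$
such that the corner of $\pi(V)$ is
$$
(1-ns\ve^2)\,\pi(e^{\ve X})+s\ve^2E.
$$
Let $k,l\le4$ be distinct. Then
$|v_{kl}|^2=\ve^2(X_{kl}^2+s)+O(\ve^3)$ and
$\sum_{m\ge5}|v_{km}|^2=(n-5)s\ve^2$. Multiplying the rows by
unimodular numbers, we can assume that $v_{kk}=1+O(\ve^2)$ is real.
Along a sequence $\ve\to0$ we have $v_{kl}/\ve\to Y_{kl}$, where
$|Y_{kl}|^2=X_{kl}^2+s$.

The orthogonality of the $k$th and $l$th rows gives
$$
-\bar v_{lk}=v_{kl}+\sum_{m\ne k,l}v_{km}\bar v_{lm}+O(\ve^3).
$$
Hence $Y$ is skew-Hermitian and
$$
|v_{kl}|^2-|v_{lk}|^2
=-2\re\sum_{m\ne k,l}\bar v_{kl}v_{km}\bar v_{lm}+O(\ve^4).
$$
The terms with $m\le4$ contribute $2\ve^3I_{kl}(Y)+o(\ve^3)$. By the
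Cauchy--Schwarz inequality, the contribution of the other terms is at
most $2(n-5)s\ve^2|v_{kl}|$ in absolute value. The same calculation
for the matrix $e^{\ve X}$ shows that the left hand side equals
$2\ve^3I_{kl}(X)+o(\ve^3)$. Dividing by $2\ve^3$, we obtain
(\ref{e:limit}).
\end{proof}

\subsection{The counterexample}
Let $(a_1,a_2,a_3,a_4):=(1,2,2,1)$, and let $\{r_{kl}\}_{k,l=1}^4$ be
the skew-symmetric matrix with
$$
r_{12}=r_{23}=r_{34}=r_{41}=1,\qquad r_{13}=r_{24}=\tfrac1{20}.
$$
For $\eta>0$ define the real skew-symmetric matrix $X$ by
\begin{equation}\label{e:X}
X_{0k}:=\eta\,a_k,\qquad X_{kl}:=\frac{r_{kl}}{a_ka_l},\qquad
k,l=1,\dots,4.
\end{equation}

\begin{lemma}\label{L:none}
If $\eta$ is sufficiently small and $s=\eta^3$ then no skew-Hermitian
matrix $Y$ with zero diagonal satisfies {\rm(\ref{e:limit})} for the
matrix {\rm(\ref{e:X})}.
\end{lemma}

\begin{proof}
Suppose that such matrices exist for a sequence $\eta\to0$. For
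distinct indices write
$$
Y_{kl}=X_{kl}\,(1+s/X_{kl}^2)^{1/2}e^{i\vp_{kl}},\qquad
\vp_{lk}=-\vp_{kl}.
$$
Then $Y_{klm}=X_{klm}\,L_{klm}\cos\vp_{klm}$, where $L_{klm}$ is the
product of the three square roots and $\vp_{klm}\in[-\pi,\pi]$ is
congruent to $\vp_{kl}+\vp_{lm}+\vp_{mk}$ modulo $2\pi$. Put
$\om_k:=a_k^{-2}$. For distinct $k,l,m\ge1$ we have
$X_{0kl}=-\eta^2r_{kl}$,
\begin{gather}
L_{klm}=1+O(\eta^3),\qquad
L_{0kl}=1+\tfrac\eta2(\om_k+\om_l)+O(\eta^2),\label{e:L}\\
\vp_{0kl}+\vp_{0lm}+\vp_{0mk}\equiv\vp_{klm}\pmod{2\pi}.
\label{e:cocycle}
\end{gather}

\medskip\noindent({\bf1}) {\it The phases are small.} \
Let $\{b_{kl}\}$ be the skew-symmetric matrix with
$$
b_{0k}=0,\qquad b_{12}=b_{23}=b_{34}=b_{41}=-1,\qquad
b_{13}=b_{24}=3.
$$
For a triple $\tau=\{k,l,m\}$, the numbers
$c_\tau:=(b_{kl}+b_{lm}+b_{mk})X_{klm}$, $L_\tau$ and $\cos\vp_\tau$
do not depend on the order of the indices. By (\ref{e:limit}),
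\begin{equation}\label{e:sum}
\sum_\tau c_\tau(L_\tau\cos\vp_\tau-1)
=\sum_{k<l}b_{kl}\,\big(I_{kl}(Y)-I_{kl}(X)\big)=O(\eta^3).
\end{equation}
For the triples $123$ and $234$ the first factor in $c_\tau$ is $-5$
and $X_{klm}<0$. For $134$ and $124$ it is $1$ and $X_{klm}>0$. So
these four coefficients are positive and independent of $\eta$. The
other coefficients are
$$
c_{012}=c_{023}=c_{034}=c_{041}=\eta^2,\qquad
c_{013}=c_{024}=-\tfrac3{20}\,\eta^2.
$$
Put $z_\tau:=1-\cos\vp_\tau$. By (\ref{e:L}), we have
$c_\tau(L_\tau-1)=O(\eta^3)$ for every $\tau$, so (\ref{e:sum}) gives
\begin{equation}\label{e:sum2}
\sum_\tau c_\tau L_\tau z_\tau=O(\eta^3).
\end{equation}
The inequality $1-\cos(t_1+t_2+t_3)\le3\sum_j(1-\cos t_j)$ and
(\ref{e:cocycle}) imply that
$$
z_{013}+z_{024}\le3\,(z_{012}+2z_{023}+z_{034}+z_{123}+z_{234}).
$$
Since $6\cdot\frac3{20}<1$ and $L_\tau\to1$, for small $\eta$ the two
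negative terms in (\ref{e:sum2}) are dominated by a fixed proper
fraction of the sum of the positive ones. Therefore
\begin{equation}\label{e:small}
\vp_{klm}=O(\eta^{3/2}),\qquad\vp_{0kl}=O(\eta^{1/2}),\qquad
k,l,m\ge1.
\end{equation}

\medskip\noindent({\bf2}) {\it The limit system.} \
Passing to a subsequence, we can assume that the numbers
$\eta^{-1/2}\vp_{0kl}$ converge. By (\ref{e:cocycle}) and
(\ref{e:small}), the limits have the form $\theta_k-\theta_l$ with
real $\theta_1,\dots,\theta_4$. Since $|Y_{0k}|=O(\eta)$, it follows
from (\ref{e:limit}) that $I_{0k}(Y)-I_{0k}(X)=O(\eta^4)$, that is,
$$
\sum_{l\ge1,\ l\ne k}r_{kl}\,(L_{0kl}\cos\vp_{0kl}-1)=O(\eta^2).
$$
Dividing by $\eta$ and using (\ref{e:L}), we obtain
$\sum_lr_{kl}\,e_{kl}=0$, where
$$
e_{kl}:=(\theta_k-\theta_l)^2-\om_k-\om_l,\qquad
(\om_1,\om_2,\om_3,\om_4)=(1,\tfrac14,\tfrac14,1).
$$
For $k=1,2,3$ these equations are
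$$
e_{12}-e_{14}+\frac{e_{13}}{20}=0,\qquad
e_{23}-e_{12}+\frac{e_{24}}{20}=0,\qquad
e_{34}-e_{23}-\frac{e_{13}}{20}=0.
$$
The sum of the first and the third gives
$(\theta_1-\theta_3)(\theta_2-\theta_4)=0$. If $\theta_2=\theta_4$
then $e_{12}-e_{14}=\frac34$, so that $e_{13}=-15$. If
$\theta_1=\theta_3$ then $e_{23}-e_{12}=\frac34$, so that
$e_{24}=-15$. Both are impossible, because $e_{13}$ and $e_{24}$ are
not smaller than $-\frac54$.
\end{proof}

\begin{theorem}\label{T:five}
If $n\ge5$ then $E/n$ is not a centre of $\CC_n$, and $\UC_n$ is not
star-shaped.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{L:limit} and
\ref{L:none}. It implies that $\Jb_n$ is not a centre of $\UC_n$, and
it remains to apply Remark \ref{R:centre}.
\end{proof}

\begin{remark}\label{R:open}
The unitary matrices $U$ for which the segment joining $\pi(U)$ and
$\Jb_n$ leaves $\UC_n$ form an open set. For $n\ge5$ this set
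therefore has positive Haar measure. The proof shows that it contains
the real orthogonal matrices $e^{\ve X}\oplus I$, where $X$ is given
by (\ref{e:X}) with a small fixed $\eta$, for all sufficiently small
$\ve>0$.
\end{remark}

\section{Applications to the multidimensional numerical range}

\subsection{Notation and definitions}
Let $\Ab=(A_1,\dots,A_d)$ be a family of commuting self-adjoint
operators in $\C^n$, and let $1\le m\le n$. The {\sl $m$-numerical
range} $\Si(m,\Ab)$ is the set of real $m\times d$-matrices
$\{(A_pu_i,u_i)\}$, where $\{u_1,\dots,u_m\}$ runs over all
orthonormal systems. For $d=1$ this is the set studied in \cite{Sa}.

\subsection{Star-shapedness}

\begin{corollary}\label{C:range}
If $n\le4$ then, for all $d$ and $m$, the set $\Si(m,\Ab)$ is
star-shaped with respect to the matrix whose rows are all equal to
$n^{-1}(\tr A_1,\dots,\tr A_d)$. If $n\ge5$ and $\Ab$ consists of
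five mutually orthogonal rank one projections then $\Si(n,\Ab)$ is
not star-shaped. For $n=5$ four such projections suffice.
\end{corollary}

\begin{proof}
Let $\{e_j\}$ be an orthonormal basis with $A_pe_j=\lambda_{jp}e_j$.
Then
$$
(A_pu_i,u_i)=\sum_j|(u_i,e_j)|^2\,\lambda_{jp},
$$
so $\Si(m,\Ab)$ is a linear image of $\UC_n$. The first statement
follows from Lemma \ref{L:three} and Theorem \ref{T:four}.

For five mutually orthogonal rank one projections, $\Si(n,\Ab)$
consists of the matrices formed by the first five columns of
unistochastic matrices. Suppose that it has a centre. Averaging over
permutations of rows, we see that the matrix with all entries $1/n$
is a centre too. Then $E/n$ is a centre of $\CC_n$, contrary to
Theorem \ref{T:five}. If $n=5$, the fifth column is an affine
function of the other four.
\end{proof}

\begin{remark}
The set $\Si(m,\Ab)$ is convex for $d=1$ \cite{Ho} and star-shaped
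for $d=2$ \cite{Ts}. By Corollary \ref{C:range}, star-shapedness can
fail for $d=4$, that is, for two commuting normal matrices. Our
results do not decide the case $d=3$, $n\ge5$.
\end{remark}

\end{document}
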